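\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}:}

\title{A Short Analysis of Greedy $k$-means++}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy $k$-means++ builds a set of $k$ centers one at a time. For each center it draws $\ell$ candidates from the $k$-means++ distribution and keeps the one that lowers the cost most. Grunau, \"Oz\"udo\u{g}ru, Rozho\v{n} and T\v{e}tek [SODA 2023] proved that its expected cost is $O(\ell^3\log^3 k)$ times the optimum, and that this is nearly the best possible bound.

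We give a short, self-contained proof of their upper bound for all $k$ and $\ell$. Its main step cuts the space around a cluster into thin shells that are fixed in advance. For each shell, the quantity we need to bound is at most $O(\log k)$ plus half of itself.
\end{abstract}

\section{Introduction}

The subject of this paper is the approximation guarantee of greedy $k$-means++, the seeding method used by Scikit-learn \cite{sklearn}. The guarantee is known \cite{GORT}, but its proof is much longer than the analysis of ordinary $k$-means++. We show that a few pages suffice.

\paragraph{The $k$-means problem}
The input is a finite multiset $X\subseteq\R^d$ and an integer $k\ge1$. The cost of $Y\subseteq X$ under a set of centers $C$ is $\phi(Y,C)=\sum_{x\in Y}d(x,C)^2$, where $d(x,C)$ is the Euclidean distance from $x$ to the nearest center. We write $\OPT$ for the least value of $\phi(X,C)$ over all sets $C\subseteq\R^d$ of $k$ centers.

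\paragraph{Greedy $k$-means++}
Algorithm~\ref{alg} is due to Arthur and Vassilvitskii \cite{AV}. For $\ell=1$ it is $k$-means++, which they proved to be $O(\log k)$-approximate. They left the case $\ell>1$ open.

\begin{algorithm}[ht]
\caption{Greedy $k$-means++ on input $X,k,\ell$ (ties are broken arbitrarily)}
\label{alg}
\begin{algorithmic}[1]
\State $C_0\gets\emptyset$
\For{$i=0,\dots,k-1$} \Comment{step $i+1$}
\State Draw $\ell$ independent candidates from $X$: uniformly if $i=0$, and otherwise giving $x$ probability $\phi(x,C_i)/\phi(X,C_i)$.
\State Let $c_{i+1}$ be a candidate $c$ with the least $\phi(X,C_i\cup\{c\})$, and put $C_{i+1}\gets C_i\cup\{c_{i+1}\}$.
\EndFor
\State \Return $C_k$
\end{algorithmic}
\end{algorithm}

Throughout, $H=1+\frac12+\dots+\frac1k\le1+\ln k$. We prove the main theorem of \cite{GORT} in the following explicit form, with no attempt to optimize the constant.

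\begin{theorem}[{\cite[Theorem 1.1]{GORT}}]
\label{thm:main}
For every $X$ and all $k,\ell\ge1$, Algorithm~\ref{alg} satisfies
\[
\E[\phi(X,C_k)]\le10^7\,\ell^3H^3\cdot\OPT .
\]
That is, greedy $k$-means++ is $O(\ell^3\log^3k)$-approximate in expectation.
\end{theorem}

The same paper gives a lower bound of $\Omega(\ell^3\log^3k/\log^2(\ell\log k))$ for $\ell\le k^{0.1}$, which we do not revisit.

\paragraph{What is simpler}
We keep the plan of \cite{GORT}: bound the number of candidates drawn from each optimal cluster, and then adapt the analysis of $k$-means++. Both halves become shorter.

For the first half, \cite{GORT} runs a backward induction on a sum of three potentials. It tracks two moving neighborhoods of the cluster. It also splits into cases by the cluster's share of the cost, by the relative size of the neighborhoods, and by a quantile of the cost drop. We use no potential and none of these cases. We fix the neighborhoods in advance and combine three short claims.

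For the second half, \cite{GORT} uses another three-part potential, which involves the expected number of future samples from each cluster. It also has to study the greedy choice conditioned on where that choice lands. We use a one-term potential and bound its next value pointwise, so this conditioning never arises.

\paragraph{Related work}
The closest work is \cite{GORT}, which to our knowledge contains the only earlier proof of Theorem~\ref{thm:main}. We use none of its lemmas, but we owe it several ideas besides the plan. One is that a candidate near a cluster either wins or loses to a candidate that saves a lot. Another is to measure progress by the number of points near the centroid, in increments of a $1/(\ell\log k)$ fraction. A third is to put the total cost into the final potential.

That potential goes back to \cite{AV} and Dasgupta's notes \cite{Das}. Quantities similar to our $W_i$ appear in the sharper analyses of $k$-means++ by Makarychev, Reddy and Shan \cite{MRS} and by Kaplan and Naori \cite{KN}. Reddy \cite{Reddy} recently determined the exact ratio for $\ell=1$. For the greedy variant, Bhattacharya, Eube, R\"oglin and Schmidt \cite{BERS} gave an earlier lower bound of $\Omega(\ell\log k)$, and Chen et al.\ \cite{Chen} studied well-separated inputs.

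\paragraph{Roadmap}
Section~\ref{sec:intuition} is an informal overview, on which nothing later depends. Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:hits} bounds the number of candidates drawn from a cluster, and Section~\ref{sec:analysis} deduces Theorem~\ref{thm:main}.

\section{Intuition}
\label{sec:intuition}

\subsection{Why we count hits}

Call a candidate drawn from an optimal cluster $K$ a \emph{hit} of $K$. If a hit becomes a center, the expected cost of $K$ falls to within a constant factor of its optimal cost. The greedy rule, however, may reject many good hits and then accept a poor one. So we pay for every hit, accepted or not, until $K$ is cheap. We show that there are $O(\ell^2\log^2k)$ such hits in expectation. The usual accounting for centers that land in an already covered cluster then loses another factor of $O(\ell\log k)$.

\subsection{One shell at a time}

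Let $r$ be the current distance from the centroid $\mu$ of $K$ to the nearest center. Take a ball around $\mu$ that contains $m$ points and has radius less than $r/4$. Any of these points would save at least $g=mr^2/4$ as a center. A candidate falls in the ball with probability about $g/\phi$, where $\phi$ is the total cost.

A candidate from the ball either wins, which happens only once, or loses to a candidate that also saves at least $g$. While $r$ stays fixed, the $j$-th last step that saves $g$ must start with $\phi\ge jg$. So the values $g/\phi$ of these steps add up to at most $H$.

The difficulty is that $r$ may change many times. We therefore surround the ball by a shell of at most $\eps m$ points, and consider only the steps in which $r$ is at most four times the outer radius of the shell. Up to a factor of $4$, the distance $r$ now changes only when a shell point is chosen. Shell points are drawn about $\eps$ times as often as ball points. Hence the expected sum $Q$ of $g/\phi$ over these steps satisfies $Q\le O(H)\cdot(1+\ell\eps Q)$. For $\eps$ a small multiple of $1/(\ell H)$, this gives $Q=O(H)$.

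These steps produce $O(\ell H|K|/m)$ hits of $K$ in expectation. Summing over balls whose sizes start at $|K|/2$ or more and grow by factors of at least $1+\eps$ gives $O(\ell H/\eps)=O(\ell^2H^2)$.

\section{Preliminaries}
\label{sec:prelim}

If $X$ occupies at most $k$ distinct locations, the algorithm picks a new location in every step until the cost is zero, at which point we let it stop. So we assume that there are more than $k$ locations. Then the total costs $\phi_i=\phi(X,C_i)$ satisfy $\phi_1\ge\dots\ge\phi_k>0$.

We write $\E_i$ and $\P_i$ for expectation and probability given the first $i$ steps. For $1\le i<k$, the \emph{drop} of a point $c$ is $\Delta_i(c)=\phi_i-\phi(X,C_i\cup\{c\})\ge0$. Thus $c_{i+1}$ is a candidate of largest drop. Since it is one of the $\ell$ candidates, every function $f\ge0$ determined by the first $i$ steps satisfies
\begin{equation}
\label{eq:union}
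\E_i[f(c_{i+1})]\le\ell\sum_{x\in X}\frac{\phi(x,C_i)}{\phi_i}\,f(x).
\end{equation}
In particular, $\P_i(c_{i+1}\in Y)\le\ell\,\phi(Y,C_i)/\phi_i$ for $Y\subseteq X$.

For nonempty $K\subseteq X$, let $\mu(K)$ be its centroid and let $\phi^*(K)=\phi(K,\mu(K))$. Expanding the squares gives, for every $c\in\R^d$,
\begin{equation}
\label{eq:centroid}
\phi(K,c)=\phi^*(K)+|K|\,d(c,\mu(K))^2 .
\end{equation}
Fix a partition of $X$ into $k$ nonempty \emph{clusters} with $\sum_K\phi^*(K)=\OPT$. The next lemma is the standard one-cluster estimate, and we include its proof for completeness.

\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{AV}}]
\label{lem:av}
For every cluster $K$ and every nonempty set of centers $C$,
\[
\text{(a)}\ \ \sum_{c\in K}\phi(K,c)=2|K|\,\phi^*(K),
\qquad
\text{(b)}\ \ \sum_{c\in K}\phi(c,C)\,\phi(K,C\cup\{c\})\le8\,\phi(K,C)\,\phi^*(K).
\]
\end{lemma}

\begin{proof}
For (a), sum \eqref{eq:centroid} over $c\in K$. For (b), average $\phi(c,C)\le2\phi(x,C)+2d(x,c)^2$ over $x\in K$ to get $\phi(c,C)\le\frac2{|K|}\bigl(\phi(K,C)+\phi(K,c)\bigr)$. As $\phi(K,C\cup\{c\})$ is at most both $\phi(K,C)$ and $\phi(K,c)$, the term of $c$ in (b) is at most $\frac4{|K|}\phi(K,C)\phi(K,c)$. Now apply (a).
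\end{proof}

\section{Bounding the hits of a cluster}
\label{sec:hits}

For a cluster $K$, define the random set of times at which $K$ is still expensive:
\[
U(K)=\{\,i\in\{1,\dots,k-1\}:\ \phi(K,C_i)>33\,\phi^*(K)\,\}.
\]

\begin{lemma}
\label{lem:hits}
Every cluster $K$ satisfies
\[
\E\Bigl[\,\sum_{i\in U(K)}\frac{\phi(K,C_i)}{\phi_i}\Bigr]\le3\cdot10^5\,\ell H^2 .
\]
\end{lemma}

The left side, multiplied by $\ell$, is the expected number of hits of $K$ in the steps $i+1$ with $i\in U(K)$.

\subsection{Reduction to a single shell}

Fix $K$ and write
\[
\mu=\mu(K),\qquad r_i=d(\mu,C_i),\qquad N(\rho)=\{x\in X:d(x,\mu)\le\rho\},\qquad \eps=\frac1{512\,\ell H}.
\]
The sequence $r_i$ is nonincreasing. The ball $N(\rho)$ is not random, and it may contain points of any cluster.

\begin{lemma}
\label{lem:shell}
Fix radii $0\le\rho<\rho'\le\infty$ with $m=|N(\rho)|\ge1$. Suppose that the shell $S=\{x\in X:\rho<d(x,\mu)<\rho'\}$ has at most $\eps m$ points. Let $I=\{i\in\{1,\dots,k-1\}:4\rho<r_i\le4\rho'\}$. Then
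\[
\E\Bigl[\,\sum_{i\in I}\frac{r_i^2}{\phi_i}\Bigr]\le\frac{136H}{m}.
\]
\end{lemma}

We first deduce Lemma~\ref{lem:hits} from this statement.

\begin{proof}[Proof of Lemma~\ref{lem:hits}]
Let $n=|K|$ and $\rho_0=\sqrt{2\phi^*(K)/n}$. By Markov's inequality, $|N(\rho_0)|\ge n/2$. By \eqref{eq:centroid}, $\phi(K,C_i)\le\phi^*(K)+nr_i^2$. So every $i\in U(K)$ has $nr_i^2>32\phi^*(K)$, and therefore
\[
r_i>4\rho_0\qquad\text{and}\qquad\phi(K,C_i)\le2nr_i^2 .
\]

Given $\rho_j$, let $\rho_{j+1}$ be the least radius with $|N(\rho_{j+1})|>(1+\eps)|N(\rho_j)|$. If there is none, put $\rho_{j+1}=\infty$ and stop. By minimality, at most $\eps|N(\rho_j)|$ points have distance from $\mu$ strictly between $\rho_j$ and $\rho_{j+1}$. Hence Lemma~\ref{lem:shell} applies to each pair $\rho_j,\rho_{j+1}$, with $m\ge(1+\eps)^jn/2$. The intervals $(4\rho_j,4\rho_{j+1}]$ cover $(4\rho_0,\infty)$, so
\[
\E\Bigl[\,\sum_{i\in U(K)}\frac{\phi(K,C_i)}{\phi_i}\Bigr]
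\le2n\sum_{j\ge0}\frac{136H}{(1+\eps)^j\,n/2}
=544H\Bigl(1+\frac1\eps\Bigr)\le3\cdot10^5\,\ell H^2 .\qedhere
\]
\end{proof}

\subsection{Analysis of a single shell}

We now prove Lemma~\ref{lem:shell}. The set $I$ consists of consecutive integers, and the first $i$ steps determine whether $i\in I$. Write $N=N(\rho)$, and for $i\in I$ put
\[
g_i=\frac{mr_i^2}{4},\qquad q_i=\frac{g_i}{\phi_i}.
\]
Our goal is to show that $Q=\E\bigl[\sum_{i\in I}q_i\bigr]$ is at most $34H$. Call $i\in I$ \emph{productive} if $\phi_i-\phi_{i+1}\ge g_i$. The first claim is the only one of the three that uses the greedy rule.

\begin{claim}
\label{cl:productive}
$Q\le1+\E\bigl[\sum_{i\text{ productive}}q_i\bigr]$.
\end{claim}

\begin{proof}
Condition on the first $i$ steps, and suppose that $i\in I$. For $x,c\in N$ we have $d(x,C_i)\ge r_i-\rho\ge3r_i/4$ and $d(x,c)\le2\rho\le r_i/2$. So adding $c$ lowers the cost of each $x\in N$ by at least $(\frac9{16}-\frac14)r_i^2\ge r_i^2/4$. It follows that $\Delta_i(c)\ge g_i$ for every $c\in N$, and that $\phi(N,C_i)\ge g_i$. In particular $q_i\le1$, so $Q$ is finite.

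Let $\theta$ be the probability that $i$ is not productive, which means that all $\ell$ candidates have drop less than $g_i$. The first candidate lies in $N$ with probability at least $q_i$. Independently, all the other candidates have drop less than $g_i$ with probability at least $\theta$. If both events occur, the first candidate wins. Hence
\[
q_i=q_i\theta+q_i(1-\theta)\le\P_i(c_{i+1}\in N)+q_i\,\P_i(i\text{ is productive}).
\]
Sum over $i\in I$ and take expectations. At most one $i\in I$ has $c_{i+1}\in N$, because then $r_{i+1}\le\rho$ and no later index is in $I$.
\end{proof}

For $i\in I$, let $R_i=\min(r_i,\rho')$, so that $0<R_i\le r_i\le4R_i$. Let $Z$ be the number of distinct values of $R_i$ over $i\in I$.

\begin{claim}
\label{cl:harmonic}
In every run of the algorithm, $\sum_{i\text{ productive}}q_i\le16HZ$.
\end{claim}

\begin{proof}
Fix a value $R$ and put $g=mR^2/4$. Consider the productive indices $i$ with $R_i=R$. There are fewer than $k$ of them, and each has $g\le g_i\le16g$. If $i$ is the $j$-th of them counting from the end, then the cost falls by at least $jg$ after time $i$. Thus $\phi_i\ge jg$ and $q_i\le16/j$. So these indices contribute at most $16H$ in total.
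\end{proof}

\begin{claim}
\label{cl:values}
$\E[Z]\le1+16\,\ell\eps\,Q$.
\end{claim}

\begin{proof}
Suppose that $i,i+1\in I$ and $R_{i+1}\ne R_i$. Then $d(c_{i+1},\mu)=r_{i+1}$, and this distance lies strictly between $\rho$ and $\min(r_i,\rho')$. So $c_{i+1}$ belongs to $S_i=\{x\in S:d(x,\mu)<r_i\}$, and we obtain
\[
Z\le1+\sum_{i\in I}\one[c_{i+1}\in S_i].
\]
Every point of $S_i$ is within distance $2r_i$ of $C_i$, so $\phi(S_i,C_i)\le\eps m\cdot4r_i^2=16\eps g_i$. By \eqref{eq:union}, $\P_i(c_{i+1}\in S_i)\le16\ell\eps q_i$. Sum over $i\in I$ and take expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
The three claims and the choice of $\eps$ give
\[
Q\le1+16H(1+16\ell\eps Q)=1+16H+\frac Q2 .
\]
Hence $Q\le34H$, and $\E\bigl[\sum_{i\in I}r_i^2/\phi_i\bigr]=4Q/m\le136H/m$.
\end{proof}

\section{Analysis of the final cost}
\label{sec:analysis}

This section derives Theorem~\ref{thm:main} from Lemma~\ref{lem:hits}.

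\subsection{The potential}

A cluster is \emph{covered} at time $i$ if it contains one of $c_1,\dots,c_i$. A step is \emph{bad} if its center lies in a cluster that is already covered. Let $b_i$ be the number of bad steps among the first $i$. The number of uncovered clusters at time $i$ is then $u_i=k-i+b_i$.

\begin{definition}
For $1\le i\le k$, with the convention $0/0=0$, let
\[
\Phi_i=\frac{b_i}{u_i}\,\phi_i
\qquad\text{and}\qquad
W_i=8\,\OPT+\sum_{K\text{ covered at time }i}\phi(K,C_i).
\]
\end{definition}

Each bad step leaves one more cluster without a center in the end, and $\Phi_i$ sets aside $\phi_i/u_i$ for it. We will see that $W_i$ is small (Proposition~\ref{prop:covered}), that the cost falls quickly while it is much larger than $W_i$ (Proposition~\ref{prop:drop}), and that $\Phi_i$ therefore grows slowly (Proposition~\ref{prop:potential}).

\subsection{The proof}

\begin{proposition}
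\label{prop:covered}
For $1\le i\le k$, we have $\E[W_i]\le2.5\cdot10^6\,\ell^2H^2\cdot\OPT$.
\end{proposition}

\begin{proof}
Suppose that $K$ is covered at time $i$, and consider the step that covered it. Either this was the first step, or $K$ already had cost at most $33\phi^*(K)$, or it was a step $t+1$ with $t\in U(K)$. Since costs never increase,
\[
\phi(K,C_i)\le\one[c_1\in K]\,\phi(K,c_1)+33\phi^*(K)+\sum_{t\in U(K)}\one[c_{t+1}\in K]\,\phi(K,C_{t+1}).
\]
The center $c_1$ is one of $\ell$ uniform samples. By Lemma~\ref{lem:av}(a), the first term therefore has expectation at most $\frac{\ell}{|X|}\sum_{c\in K}\phi(K,c)\le2\ell\phi^*(K)$. By \eqref{eq:union} and Lemma~\ref{lem:av}(b),
\[
\E_t\bigl[\one[c_{t+1}\in K]\,\phi(K,C_{t+1})\bigr]\le8\ell\,\phi^*(K)\,\frac{\phi(K,C_t)}{\phi_t}.
\]
The first $t$ steps determine whether $t\in U(K)$, so Lemma~\ref{lem:hits} bounds the expectation of the sum by $2.4\cdot10^6\,\ell^2H^2\phi^*(K)$. Adding over all clusters gives $\E[W_i]\le(8+2\ell+33+2.4\cdot10^6\,\ell^2H^2)\,\OPT$.
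\end{proof}

\begin{proposition}
\label{prop:drop}
For $1\le i<k$, we have $\phi_i-\E_i[\phi_{i+1}]\ge(\phi_i-2W_i)/u_i$.
\end{proposition}

\begin{proof}
For an uncovered cluster $K$, let $e_K=\max\{0,\ \phi(K,C_i)-8\phi^*(K)\}$. Summing over these clusters gives $\sum_Ke_K\ge\phi_i-W_i$. We have $\Delta_i(c)\ge\phi(K,C_i)-\phi(K,C_i\cup\{c\})\ge0$, so Lemma~\ref{lem:av}(b) yields
\[
\sum_{c\in K}\phi(c,C_i)\,\Delta_i(c)\ge\phi(K,C_i)\,e_K\ge e_K^2 .
\]
The drop of $c_{i+1}$ is at least the drop of the first candidate. We apply $e_K^2\ge2ae_K-a^2$ with $a=\phi_i/u_i$ to each of the $u_i$ uncovered clusters and obtain
\[
\phi_i-\E_i[\phi_{i+1}]\ge\frac1{\phi_i}\sum_Ke_K^2\ge\frac{2a(\phi_i-W_i)-u_ia^2}{\phi_i}=\frac{\phi_i-2W_i}{u_i}.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:potential}
For $1\le i<k$, we have $\E_i[\Phi_{i+1}]\le\Phi_i+(\ell+2)\,W_i/(k-i)$.
\end{proposition}

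\begin{proof}
Write $b=b_i$ and $u=u_i$, and put $\lambda=b/(u-1)$, again with $0/0=0$. Since $b\le u-1$, we have $0\le\lambda\le1$ and $\lambda(1-1/u)=b/u$. The ratio $b_{i+1}/u_{i+1}$ equals $(b+1)/u\le\lambda+1/u$ if step $i+1$ is bad, and it equals $\lambda$ otherwise. So in every outcome
\[
\Phi_{i+1}\le\lambda\,\phi_{i+1}+\one[\text{step $i+1$ is bad}]\,\frac{\phi_i}{u}.
\]
By \eqref{eq:union}, the step is bad with probability at most $\ell W_i/\phi_i$. Together with Proposition~\ref{prop:drop}, this gives
\[
\E_i[\Phi_{i+1}]\le\lambda\Bigl(1-\frac1u\Bigr)\phi_i+\frac{2\lambda W_i}{u}+\frac{\ell W_i}{u}\le\Phi_i+\frac{(\ell+2)W_i}{u}.
\]
Finally, $u\ge k-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first step is not bad, so $\Phi_1=0$. At the end, $b_k=u_k$. If $u_k>0$, then $\phi_k=\Phi_k$. If $u_k=0$, then every cluster is covered and $\phi_k\le W_k$. Thus $\phi_k\le W_k+\Phi_k$ always holds. By Propositions~\ref{prop:potential} and~\ref{prop:covered},
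\[
\E[\phi_k]\le\E[W_k]+(\ell+2)\sum_{i=1}^{k-1}\frac{\E[W_i]}{k-i}
\le4\ell H\cdot2.5\cdot10^6\,\ell^2H^2\cdot\OPT=10^7\,\ell^3H^3\cdot\OPT.\qedhere
\]
\end{proof}

\end{document}
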